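\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The decay limit of controlled interactions in assembled arrays of Rydberg atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Assembled atom arrays give access to Rydberg interactions of known strength $V$. Once technical noise is removed, the quality of their operations is set by the Rydberg decay rate $\Gamma$. For the controlled-Z gate, the smallest possible error has so far been known only to lie between $(1+\pi/2)\Gamma/V$ and $\pi\Gamma/V$. We prove that it is $\pi\Gamma/V$ to leading order, and that a controlled phase $\theta\le\pi$ costs $\theta\Gamma/V$. The lower bound holds for coherent protocols of any duration, pulse shape and number of atomic levels. It extends to multichannel interactions, imperfect gates, and gates assisted by further atoms. We also bound the cost of the collective $N$-atom state produced in blockaded Rabi oscillations. Its decay error is at least $2.14\,\Gamma/V$ for three atoms and exceeds $0.9\,\Gamma/V$ for every $N$, despite the $\sqrt N$ enhancement of the Rabi frequency. All results are analytical.
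\end{abstract}

\section{Introduction}

Optically trapped atoms with Rydberg-mediated interactions are a leading platform for quantum simulation and computation \cite{Saffman2010,Browaeys2020}. Schlosser \emph{et al} \cite{Schlosser2020} brought these interactions to microlens-generated arrays. They assembled clusters of up to three atoms, observed the collective $\sqrt N$ scaling of the Rabi frequency \cite{Lukin2001,Urban2009,Gaetan2009}, and identified technical improvements on the way to quantum information processing. The platform has since reached 1024 assembled qubits \cite{Sturm2026}. How far such improvements can lead is decided by the interaction strength $V$ and the Rydberg decay rate $\Gamma$, which leave an error $\eta\Gamma/V$ \cite{Wesenberg2007}.

Doultsinos, Delakouras and Petrosyan \cite{Doultsinos2025} proved that preparing a Bell state requires $\eta\ge1+\pi/2\approx2.57$ and that this value can be approached. The same number is the best lower bound for the controlled-Z (CZ) gate, and it serves as the benchmark for gate design \cite{Cole2025}. However, their numerical search found no such gate below $\eta=\pi$, the value of the interaction gate of Jaksch \emph{et al} \cite{Jaksch2000}, and the gap was left open. Norrell \emph{et al} \cite{Norrell2026} adapted the method to F\"orster resonances. Zhao \emph{et al} \cite{Zhao2026} treated the complementary case of perfect blockade and a global drive of limited strength. Bounds on the gate duration \cite{Vidal2002} do not decide the question, because a slow gate can keep its Rydberg population small.

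In this work, we close the gap by proving that $\eta=\pi$ is optimal. The proof covers whole arrays and the multichannel interactions of the D states used in \cite{Schlosser2020}. We also extend the bound of \cite{Doultsinos2025} from two atoms to the collective state of any number of atoms.

\section{Methods}

\subsection*{Model of the array}

Each atom has finitely many levels, and $P_i$ projects onto the Rydberg levels of atom $i$. We divide the array into two groups $A$ and $B$, each holding one of the two qubits. With $\hbar=1$, the Hamiltonian is
\begin{equation}\label{eq:H}
H(t)=H_A(t)+H_B(t)+\sum_{i\in A,\,j\in B}H_{ij}(t),\qquad H_{ij}=P_iP_jH_{ij}P_iP_j .
\end{equation}
The terms $H_A$ and $H_B$ contain all laser fields and all interactions within a group. They are arbitrary, and we also admit instantaneous unitaries within a group. All time dependence is otherwise piecewise continuous.

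The pair term $H_{ij}$ acts on atoms $i$ and $j$ and may couple any Rydberg pair states. Let $V_{ij}$ be the difference between its largest and smallest eigenvalue, where the eigenvalue zero of the noninteracting states is included. For the usual interaction $V\ket{rr}\bra{rr}$ with $V>0$, this width is $V$. Let $V_*$ be an upper bound, valid at all times, on the largest singular value of the matrix $(V_{ij})_{i\in A,j\in B}$.

The inputs are $\psi_{xy}(0)=\ket{a_x}\ket{b_y}$ with $x,y\in\{0,1\}$, where $\ket{a_0},\ket{a_1}$ are orthonormal states of $A$ and $\ket{b_0},\ket{b_1}$ are orthonormal states of $B$. A controlled-phase gate with $0<\theta\le\pi$ maps them at time $t_f$ to
\begin{equation}\label{eq:target}
\tau_{xy}=e^{-i\theta xy}\ket{a'_x}\ket{b'_y},
\end{equation}
for some orthonormal pairs $\ket{a'_x}$ and $\ket{b'_y}$. Single-qubit corrections are therefore free, and $\theta=\pi$ covers both CZ and CNOT. Equation~\eqref{eq:target} requires that auxiliary atoms or levels leave no additional entanglement between the groups.

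We write
\begin{equation}
p_i^{xy}=\braket{\psi_{xy}|P_i|\psi_{xy}},\qquad
\bar p_i=\frac14\sum_{x,y}p_i^{xy},\qquad
T_R=\int_0^{t_f}\sum_i\bar p_i\,dt .
\end{equation}
To first order in $\Gamma$, the decay error averaged over the inputs is $\Gamma T_R$.

\subsection*{Two-copy measure of the gate phase}

During a gate, the states $\psi_{xy}$ leave the qubit subspace and become entangled, so the conditional phase has no obvious meaning. We define it with the help of fictitious copies $A'$ and $B'$ of the groups:
\begin{equation}\label{eq:gamma}
\Phi=\psi_{00}^{AB}\otimes\psi_{11}^{A'B'},\qquad
\Psi=\psi_{01}^{AB'}\otimes\psi_{10}^{A'B},\qquad
\cos\gamma=\mathrm{Re}\braket{\Psi|\Phi},
\end{equation}
with $\gamma\in[0,\pi]$. Initially $\Phi=\Psi$ and $\gamma=0$. For the states \eqref{eq:target}, $\Phi=e^{-i\theta}\Psi$ and $\gamma=\theta$.

Operations within a group act identically on $\Phi$ and $\Psi$ and do not change $\gamma$. The Schr\"odinger equation therefore gives
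\begin{equation}\label{eq:eom}
\frac{d}{dt}\cos\gamma=\sum_{i\in A,\,j\in B}\mathrm{Im}\braket{\Psi|K_{ij}|\Phi},\qquad
K_{ij}=H_{ij}^{AB}+H_{ij}^{A'B'}-H_{ij}^{AB'}-H_{ij}^{A'B}.
\end{equation}

Local invariants of gates \cite{Makhlin2002} and speed limits from symmetries of a doubled system \cite{Lujan2026} are established tools. The analytical bound of \cite{Zhao2026} likewise follows an overlap that must change from $+1$ to $-1$, there with a noninteracting reference state. The new step here is a sharp bound on $\dot\gamma$ in terms of Rydberg populations. It rests on the following inequality.

\subsection*{An inequality for four bits on a ring}

\begin{lemma}\label{lem:ring}
Let $\nu_1,\dots,\nu_4$ be probability distributions on $\{0,1\}$ with $m_k=\nu_k(1)$. Let $Q_1,\dots,Q_4$ be row-stochastic $2\times2$ matrices, and let $a,b\ge0$. For $s\in\{0,1\}^4$, with indices taken modulo 4, put
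\[
\nu(s)=\prod_k\nu_k(s_k),\qquad Q(s)=\prod_kQ_k(s_k,s_{k+1}),\qquad w(s)=a+b(s_1+s_3)(s_2+s_4).
\]
Then
\begin{equation}\label{eq:ring}
\sum_s\sqrt{w(s)\nu(s)Q(s)}\le\sqrt{a+b(m_1+m_3)(m_2+m_4)} .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is $\sqrt Z$ with $Z=\sum_sw(s)\nu(s)$. The case $Z=0$ is trivial. Otherwise $\omega=w\nu/Z$ is a probability distribution, and we must show that $S=\sum_s\sqrt{\omega(s)Q(s)}\le1$.

Choose two sites $k\ne l$. Let $X$ be the ordered product of the matrices along the ring from $k$ to $l$, and $Y$ the product from $l$ back to $k$. Both are stochastic. Let $\omega_{kl}(x,y)$ be the marginal of $\omega$ on $(s_k,s_l)$. The Cauchy--Schwarz inequality in the other two bits gives
\[
S\le\sum_{x,y}\sqrt{\omega_{kl}(x,y)\,X(x,y)\,Y(y,x)} .
\]
Write $\omega_{kl}(x,y)=\rho(y)R(y,x)$, where $\rho$ is the marginal of $s_l$ and $R$ is stochastic. If $\rho$ has a zero, take the two rows of $R$ equal. Then $\det R$ has the sign of $\det\omega_{kl}$. A second application of Cauchy--Schwarz yields
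\[
S^2\le\Big(\sum_{x,y}\rho(y)Y(y,x)\Big)\Big(\sum_{x,y}R(y,x)X(x,y)\Big)=\mathrm{Tr}(RX)=1+\det R\,\det X ,
\]
because a stochastic $2\times2$ matrix has trace $1+\det$. It remains to choose $k$ and $l$ such that $\det\omega_{kl}\,\det X\le0$.

Suppose that $\det Q_k\le0$ for some $k$. Take $l=k+1$, so that $X=Q_k$. Up to nonnegative row and column factors, $\omega_{kl}(x,y)$ equals $a+b(x+m_{k+2})(y+m_{k+3})$. The determinant of this matrix is $ab\ge0$, as required.

Otherwise all $\det Q_k$ are positive. Take $k=1$ and $l=3$, so that $\det X=\det Q_1\det Q_2>0$. Up to nonnegative row and column factors, $\omega_{13}(x,y)$ equals $a+b(m_2+m_4)(x+y)$. The determinant of this matrix is $-b^2(m_2+m_4)^2\le0$, again as required.
\end{proof}

\subsection*{Rate of phase accumulation}

\begin{lemma}\label{lem:rate}
For any four unit vectors $\psi_{xy}$ and any $i\in A$, $j\in B$,
\begin{equation}\label{eq:rate}
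\big|\mathrm{Im}\braket{\Psi|K_{ij}|\Phi}\big|\le2V_{ij}\sqrt{\bar p_i\bar p_j}\,\sin\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_s$ project onto the joint eigenspace of $(P_i^A,P_j^B,P_i^{A'},P_j^{B'})$ with eigenvalues $s=(s_1,s_2,s_3,s_4)$. The operator $K_{ij}$ commutes with each $\Pi_s$. Its restriction $K_s$ to that eigenspace satisfies
\begin{equation}\label{eq:sector}
\|K_s\|^2\le V_{ij}^2\,(s_1+s_3)(s_2+s_4).
\end{equation}
To see this, note that $K_s=0$ unless both brackets are nonzero. If both equal 1, a single term of $K_{ij}$ survives, and its norm is at most $V_{ij}$. If one equals 1 and the other 2, $K_s$ is the difference of two copies of $H_{ij}$. Their spectra lie in the same interval of length $V_{ij}$, so $\|K_s\|\le V_{ij}$. If both equal 2, $K_s$ is a sum of two such differences and $\|K_s\|\le2V_{ij}$.

For real $\Lambda$, put $w(s)=\Lambda^2+V_{ij}^2(s_1+s_3)(s_2+s_4)$. Since $K_s$ is Hermitian, $\|\Lambda\pm iK_s\|^2\le w(s)$, and
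\begin{equation}\label{eq:sum}
\big|\braket{\Psi|(\Lambda\pm iK_{ij})|\Phi}\big|\le\sum_s\sqrt{w(s)}\,\|\Pi_s\Phi\|\,\|\Pi_s\Psi\| .
\end{equation}
The product form of $\Phi$ and $\Psi$ gives
\[
\|\Pi_s\Phi\|^2\,\|\Pi_s\Psi\|^2=\mu_1(s_1,s_2)\,\mu_2(s_2,s_3)\,\mu_3(s_3,s_4)\,\mu_4(s_4,s_1).
\]
Here $\mu_1,\dots,\mu_4$ are the joint distributions of the Rydberg occupations of atoms $i$ and $j$ in $\psi_{00},\psi_{10},\psi_{11},\psi_{01}$, respectively.

Factor each $\mu_k$ into the marginal $\nu_k$ of $s_k$ and a conditional probability $Q_k$. By Lemma~\ref{lem:ring}, the sum in \eqref{eq:sum} is at most $(\Lambda^2+V_{ij}^2u)^{1/2}$, where
\[
u=(p_i^{00}+p_i^{11})(p_j^{01}+p_j^{10}).
\]
Running around the ring in the opposite direction gives the same bound with
\[
u'=(p_i^{01}+p_i^{10})(p_j^{00}+p_j^{11}).
\]
The inequality of arithmetic and geometric means gives $\min(u,u')\le\sqrt{uu'}\le4\bar p_i\bar p_j$.

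Put $\kappa=2V_{ij}\sqrt{\bar p_i\bar p_j}$. Taking the real part of the matrix element in \eqref{eq:sum}, for both signs, we obtain
\[
\Lambda\cos\gamma+\big|\mathrm{Im}\braket{\Psi|K_{ij}|\Phi}\big|\le\sqrt{\Lambda^2+\kappa^2}
\]
for every real $\Lambda$. The choice $\Lambda=\kappa\cot\gamma$ proves \eqref{eq:rate}. For $\gamma=0$ or $\pi$, let $\Lambda\to+\infty$ or $-\infty$, respectively.
\end{proof}

Summing over the pairs and using the definition of $V_*$, we have
\begin{equation}\label{eq:cut}
2\sum_{i\in A,\,j\in B}V_{ij}\sqrt{\bar p_i\bar p_j}
\le2V_*\Big(\sum_{i\in A}\bar p_i\sum_{j\in B}\bar p_j\Big)^{1/2}\le V_*\sum_i\bar p_i .
\end{equation}

\section{Results}

\subsection*{Minimal Rydberg time of a controlled-phase gate}

\begin{theorem}\label{th:gate}
Every evolution under \eqref{eq:H} that realizes the gate \eqref{eq:target} satisfies
\begin{equation}
T_R\ge\theta/V_* .
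\end{equation}
For two atoms with interaction $V\ket{rr}\bra{rr}$, the minimum of $T_R$ is exactly $\theta/V$. In particular, it is $\pi/V$ for the CZ gate.
\end{theorem}

\begin{proof}
By \eqref{eq:eom}, \eqref{eq:rate} and \eqref{eq:cut}, $|\dot\gamma|\le V_*\sum_i\bar p_i$ whenever $0<\gamma<\pi$. The angle $\gamma$ is continuous and runs from $0$ to $\theta$, so integration gives the bound.

The interaction gate \cite{Jaksch2000} attains it. Transfer $\ket1$ to $\ket r$ on both atoms with instantaneous $\pi$ pulses, wait for a time $\theta/V$, and transfer back. During the wait, $\bar p_1=\bar p_2=1/2$, so $T_R=\theta/V$.
\end{proof}

The value $1+\pi/2$ is thus out of reach for a coherent CZ gate, however many auxiliary levels are used. At equal interaction strength, the gate requires 22\% more Rydberg time than a Bell state.

\subsection*{Fidelity of imperfect gates}

A protocol might accept a coherent error in exchange for less decay. We now show that this helps only at higher order. As in \cite{Doultsinos2025}, we treat decay as loss and evolve the inputs under $H-iD/2$. Here $D=\sum_iD_i$ with single-atom operators $D_i\ge\Gamma P_i$, which allows for further lossy levels. With the resulting unnormalized states $\tilde\psi_{xy}$, the process fidelity is
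\[
F=\Big|\frac14\sum_{x,y}\braket{\tau_{xy}|\tilde\psi_{xy}(t_f)}\Big|^2 .
\]

\begin{theorem}\label{th:fid}
Let $g=\Gamma/V_*$ with $0<g\le1$. Every protocol satisfies
\begin{equation}\label{eq:fid}
1-F\ge\theta g-g^2\big[18+4\ln(1/g)\big].
\end{equation}
For two atoms with interaction $V\ket{rr}\bra{rr}$ and $D_i=\Gamma P_i$, the interaction gate has $1-F\le\theta g$.
\end{theorem}

\begin{proof}
For $g>\theta/8$, the right-hand side of \eqref{eq:fid} is negative, so assume $g\le\theta/8$. Define $\gamma$ and $\bar p_i$ with the normalized states $\psi_{xy}=\tilde\psi_{xy}/\|\tilde\psi_{xy}\|$. Put
\[
\ell_{xy}=-\ln\|\tilde\psi_{xy}\|^2,\qquad L=\frac14\sum_{x,y}\ell_{xy}.
\]
Then $\dot L=\frac14\sum_{x,y}\braket{\psi_{xy}|D|\psi_{xy}}\ge\Gamma\sum_i\bar p_i$.

Let $\mathcal D\ge0$ be the sum of the decay operators of $A$, $B$, $A'$ and $B'$. Its expectation values in $\Phi$ and $\Psi$ add up to $4\dot L$. Hence $|\braket{\Psi|\mathcal D|\Phi}|\le2\dot L$. Decay and normalization add to the right-hand side of \eqref{eq:eom} the term
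\[
2\dot L\cos\gamma-\mathrm{Re}\braket{\Psi|\mathcal D|\Phi}\ge-2\dot L(1-\cos\gamma).
\]
Together with \eqref{eq:rate} and \eqref{eq:cut}, this gives $\dot\gamma\le\dot L\,[1/g+2\tan(\gamma/2)]$ for $0<\gamma<\pi$.

The evolution passes through $\gamma_0=\min\{\gamma(t_f),\theta-8g\}$, and $L$ never decreases. Therefore
\begin{equation}\label{eq:L}
L(t_f)\ge\int_0^{\gamma_0}\frac{g\,d\gamma}{1+2g\tan(\gamma/2)}
\ge g\gamma_0+4g^2\ln\cos\frac{\gamma_0}2\ge g\gamma_0+4g^2\ln(2g).
\end{equation}
We used $1/(1+x)\ge1-x$ and $\cos(\gamma_0/2)\ge\sin4g\ge2g$.

Now consider the final time. Give the four targets a common phase such that the sum defining $F$ is nonnegative, and define $\beta_{xy}\in[0,\pi]$ by $\cos\beta_{xy}=\mathrm{Re}\braket{\tau_{xy}|\psi_{xy}}$. This angle is the geodesic distance on the unit sphere, and it is unchanged by tensoring with a unit vector. Replacing the four factors in \eqref{eq:gamma} by their targets one at a time, the triangle inequality gives
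\[
\sum_{x,y}\beta_{xy}\ge\delta,\qquad\delta=\max\{\theta-\gamma(t_f),0\}.
\]
Let $E_{xy}=\ell_{xy}+\beta_{xy}^2$ and $E=\frac14\sum_{x,y} E_{xy}$, so that $E\ge L+\delta^2/16$. Either $\gamma_0=\theta-8g$, or $\gamma_0=\theta-\delta$ and we use $\delta^2/16-g\delta\ge-4g^2$. In both cases \eqref{eq:L} gives
\[
E\ge E_0=\theta g-8g^2+4g^2\ln(2g).
\]

We have $\cos\beta\le e^{-\beta^2/2}$ on $[0,\pi]$, and $u+v\le1+uv$ for $u,v\in[0,1]$. Hence
\[
\sqrt F\le\frac14\sum_{x,y}e^{-E_{xy}/2}\le\frac{3+e^{-2E}}4\le\frac{3+e^{-2E_0}}4 .
\]
For $E_0\ge0$, it follows that $1-F\ge E_0-\frac54E_0^2$, and $E_0\le\pi g$. Since $8-4\ln2+5\pi^2/4<18$, this proves \eqref{eq:fid}. For $E_0<0$, the right-hand side of \eqref{eq:fid} is negative.

Finally, the interaction gate has $F=[(1+e^{-\theta g/2})/2]^4\ge e^{-\theta g}\ge1-\theta g$.
\end{proof}

For a CZ gate at $g=10^{-4}$, the upper and lower bounds differ by less than 0.2\%.

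\subsection*{Gates with clusters, auxiliary atoms and F\"orster resonances}

Suppose first that each qubit is stored in a perfectly blockaded cluster, which holds at most one Rydberg excitation. Each cluster is then a single multilevel atom in the sense of \eqref{eq:H}. If the shifts between atoms of different clusters share one sign and have magnitude at most $V$, the spectral width is at most $V$. Theorem~\ref{th:gate} gives $T_R\ge\theta/V$ for all cluster sizes. Collective enhancement therefore does not lower the decay limit.

Next, let any number of auxiliary atoms occupy a square grid of pitch $d$, with spectral widths at most $V(d/R)^6$ at distance $R$. Separate the two qubits by a straight line between adjacent rows or columns. Every row sum and column sum of $(V_{ij})$ is then at most
\[
V\sum_{m\ge1}\sum_{n\in\mathbb Z}(m^2+n^2)^{-3}<1.313\,V .
\]
By the Schur test, this also bounds the largest singular value. Hence every CZ gate on the grid has $T_R>2.39/V$. In a chain, the sum is $\zeta(6)V$ and $T_R>3.08/V$. Compared with the interaction gate between two neighbors, auxiliary atoms can save at most 24\% on the grid and 2\% in a chain.

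Finally, consider the F\"orster interaction $J(\ket{r_1r_2}\bra{r_1'r_2'}+\mathrm{h.c.})$ with $J>0$. Norrell \emph{et al} \cite{Norrell2026} proved $T_R\ge\pi/(2J)$ when all four Rydberg levels are addressed, and reached this value with a gate of $\sqrt{i\mathrm{SWAP}}$ type. For CZ we obtain a stronger bound, because the width enters our proofs only through \eqref{eq:sector}.

Regard the two Rydberg levels of each atom as a spin $1/2$, and change the sign of $\ket{r_1}$ in $A'$ and of $\ket{r_2}$ in $B'$. Then $K_s=J(S^+I^++\mathrm{h.c.})$, where $S$ and $I$ are the total spins of the excited copies of the first and second atom. The norm is $J$, $\sqrt2J$ and $2\sqrt2J$ for the spins $(\frac12,\frac12)$, $(1,\frac12)$ and $(1,1)$, and it vanishes if either spin is zero. Thus \eqref{eq:sector} holds with $\sqrt2J$ in place of $V_{ij}$, and every CZ gate has
\begin{equation}
T_R\ge\frac{\pi}{\sqrt2\,J}\approx\frac{2.22}{J}.
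\end{equation}

\subsection*{Collective excitation of $N$ atoms}

Half a period of an ideal blockaded Rabi oscillation produces the state $\ket{W_N}=N^{-1/2}\sum_i\ket{g\cdots r_i\cdots g}$. We bound the cost of reaching this state by any means. Consider arbitrary single-atom controls and the interaction
\[
H_{\rm int}=\sum_{i<j}v_{ij}(t)P_iP_j,\qquad|v_{ij}|\le V .
\]
Here $T_R=\int\sum_i\braket{\psi|P_i|\psi}\,dt$ refers to the single evolving state $\psi$.

Following the entanglement-rate approach of \cite{Dur2001,Doultsinos2025}, we track an angle $\alpha$. We define it by $\cos\alpha=\max_\phi|\braket{\phi|\psi}|$, where $\phi$ runs over normalized product states of the $N$ atoms. For $\ket{W_N}$, this angle is known \cite{Wei2003,Huebener2009} to be $\alpha_N$, with
\[
\cos^2\alpha_N=(1-1/N)^{N-1}.
\]

\begin{theorem}\label{th:W}
Let $N\ge2$ and $M=N(N-1)/2$. Any unitary evolution of this kind from a product state to $\ket{W_N}$, up to single-atom unitaries, has $T_R\ge\eta_N/V$, where
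\begin{equation}\label{eq:etaN}
\eta_N=\frac1{\sqrt M}\int_0^{\alpha_N}\big(\sqrt N\cos\alpha+\sqrt2\sin\alpha\big)^2d\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Work in the interaction picture of the single-atom controls. The $P_i$ become time dependent, and $\cos\alpha$ is a Lipschitz function of time. Fix a time at which $\psi$ and $\cos\alpha$ are differentiable and $0<\alpha<\alpha_N$. Write $c=\cos\alpha$ and $s=\sin\alpha$.

Let $\phi=\bigotimes_i\phi_i$ be a maximizer with $\braket{\phi|\psi}=c$. By maximality, $\psi$ is orthogonal to every vector obtained from $\phi$ by replacing one factor with an orthogonal one. With $\phi$ held fixed, $\cos\alpha-\mathrm{Re}\braket{\phi|\psi}$ has a minimum at the chosen time. Therefore $-s\dot\alpha=\mathrm{Im}\braket{\phi|H_{\rm int}|\psi}$.

Put $p_i=\braket{\phi_i|P_i|\phi_i}$ and $q_i=1-p_i$. Choose a unit vector $f_i$ in the range of $P_i$ with $P_i\phi_i=\sqrt{p_i}f_i$. Write $f_i=\sqrt{p_i}\,\phi_i+\sqrt{q_i}\,e_i$, with a unit vector $e_i\perp\phi_i$. Let $\phi^{ij}$ be $\phi$ with its factors $i$ and $j$ replaced by $e_i$ and $e_j$, and define
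\[
\chi_{ij}=|\braket{\phi^{ij}|\psi}|/s,\qquad r_{ij}=\sqrt{p_ip_j},\qquad k_{ij}=\sqrt{q_iq_j}.
\]
Then $\sum_{i<j}\chi_{ij}^2\le1$ and $r_{ij}+k_{ij}\le1$. Only the vectors $\phi^{ij}$ contribute to $\mathrm{Im}\braket{\phi|H_{\rm int}|\psi}$, so
\begin{equation}\label{eq:adot}
|\dot\alpha|\le V\sum_{i<j}r_{ij}k_{ij}\chi_{ij}.
\end{equation}

Consider the vectors obtained from $\phi$ by placing $f_i$ at site $i$ and $e_j$ at no more than one other site $j$. They are orthonormal and lie in the range of $P_i$. Bessel's inequality gives $\braket{\psi|P_i|\psi}\ge c^2p_i+s^2q_i\sum_{j\ne i}\chi_{ij}^2$. With $n=\sum_ip_i$ and $q_i+q_j\ge2k_{ij}$, we obtain
\begin{equation}\label{eq:pop}
\sum_i\braket{\psi|P_i|\psi}\ge c^2n+2s^2\sum_{i<j}k_{ij}\chi_{ij}^2 .
\end{equation}

It remains to compare \eqref{eq:adot} with \eqref{eq:pop}. Put $G=\sqrt N c+\sqrt2s$ and $\lambda=\sqrt2s/G$. The value of $\tan^2\alpha_N$ is $1$ for $N=2$, $5/4$ for $N=3$, and less than $e-1$ for all $N$. Hence $\tan^2\alpha\le N/2$, which means $\lambda\le1/2$.

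For one pair, drop the indices and set $x=M\chi^2$ and $y=x^{1/4}$. Since $r+k\le1$, Cauchy--Schwarz gives $(u+v)^2rk\le u^2r+v^2k$ for all $u,v\ge0$. Take $v=\lambda y^2$ and $u=y(1-\lambda y)_+$, where $(\cdot)_+$ is the positive part. Then $u+v\ge y$, and division by $\sqrt M$ gives
\begin{equation}\label{eq:pair}
rk\chi\le r\sqrt{h(x)/M}+\sqrt M\lambda^2k\chi^2,\qquad h(x)=x\,(1-\lambda x^{1/4})_+^4 .
\end{equation}

The derivative $h'(x)=(1-\lambda y)_+^3(1-2\lambda y)$ decreases as long as it is positive and is nonpositive afterwards. Also $h'(1)\ge0$, because $\lambda\le1/2$. Thus $h$ lies below its tangent at $x=1$. Since $\sum_{i<j}x_{ij}\le M$, it follows that $\sum_{i<j}h(x_{ij})\le M(1-\lambda)^4$. Moreover, $\sum_{i<j}r_{ij}^2\le Mn^2/N^2$. Summing \eqref{eq:pair} and applying Cauchy--Schwarz to the first term gives
\[
\sum_{i<j}r_{ij}k_{ij}\chi_{ij}\le\sqrt M\Big[(1-\lambda)^2\frac nN+\lambda^2\sum_{i<j}k_{ij}\chi_{ij}^2\Big]
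=\frac{\sqrt M}{G^2}\Big[c^2n+2s^2\sum_{i<j}k_{ij}\chi_{ij}^2\Big].
\]
Hence $V\sum_i\braket{\psi|P_i|\psi}\ge G^2|\dot\alpha|/\sqrt M$ almost everywhere in the range $0<\alpha<\alpha_N$. The angle crosses this range, and integration proves the claim.
\end{proof}

The integral is elementary:
\[
\eta_N=\frac1{\sqrt M}\Big[\frac{N+2}2\,\alpha_N+\frac{N-2}4\sin2\alpha_N+\sqrt{2N}\sin^2\alpha_N\Big].
\]
For $N=2$, we recover the tight value $1+\pi/2$ of \cite{Doultsinos2025}. Further values are $\eta_3\approx2.143$, $\eta_4\approx1.927$ and $\lim_{N\to\infty}\eta_N\approx0.991$. Keeping only the cosine term in \eqref{eq:etaN} and using $\alpha_N\ge\pi/4$ gives
\[
\eta_N\ge\sqrt2\,\Big(\frac\pi8+\frac14\Big)>0.9\qquad\text{for all }N.
\]

\section{Discussion}

\subsection*{Limits for microlens-generated arrays}

For the state $87\mathrm D_{5/2}$ at a pitch of $7.0\,\mu$m, Ref.~\cite{Schlosser2020} quotes blockade energies of $5$ to $24$\,MHz. As an illustration, we treat these as single-channel shifts $V/(2\pi)$. Scaling the decay rate of $0.005\,\mu\mathrm s^{-1}$ quoted there for $n=57$ with $n^{-3}$ gives $\Gamma\approx1.4\times10^{-3}\,\mu\mathrm s^{-1}$.

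The optimal CZ error is then about $2.9\times10^{-5}$ for the strongest pair and $1.4\times10^{-4}$ for the weakest. The three-atom collective state has a decay error of at least about $2\times10^{-5}$. The measured damping constants of $0.32$ to $0.66\,\mu\mathrm s^{-1}$ exceed this $\Gamma$ more than 200-fold, in line with the mainly technical error budget of that experiment. For a full multichannel description of D states, Theorems~\ref{th:gate} and \ref{th:fid} apply with the spectral width of the pair Hamiltonian, which can exceed the effective blockade energy.

\subsection*{Range of validity}

The lower bounds assume unlimited laser power and ideal control, so they also hold for restricted pulses. Reaching $\pi\Gamma/V$ requires Rabi frequencies much larger than $V$ and a well-defined atom separation. In the blockade regime, the limit set by the available drive \cite{Zhao2026} is the relevant one.

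Our results concern coherent protocols in which decay counts as loss. They do not cover measurement with feed-forward between the groups, or entanglement shared in advance. This restriction matters: a Bell pair prepared at cost $1+\pi/2$ can be turned into a gate by teleportation, using extra levels and measurements \cite{Doultsinos2025}. Theorem~\ref{th:gate} shows that no coherent two-atom protocol can match that cost.

\subsection*{Future improvements}

We have proved optimality for two atoms with a single interaction channel. We have not shown that the bounds for auxiliary atoms, for F\"orster resonances, or for $\ket{W_N}$ with $N\ge3$ can be attained. For the F\"orster CZ gate, a full exchange cycle gives $T_R=\pi/J$, so the optimum lies between $\pi/(\sqrt2J)$ and $\pi/J$. The exact cost of gates that are not locally equivalent to a controlled phase is also not determined here.

\section{Conclusion}

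We have determined the smallest decay error of a coherent Rydberg CZ gate. It is $\pi\Gamma/V$ to leading order, and the interaction gate attains it. The proof gives bounds for arbitrary conditional phases, multichannel interactions and entire assembled arrays. A second argument shows that the collective state of blockaded Rabi oscillations costs a fixed fraction of $\Gamma/V$ for every atom number. These values mark how far technical improvements can take a given array geometry and Rydberg state.

\end{document}
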